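\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dv}{div}

\title{Weierstrass gaps at the cusps of $X_0(pM)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atkin asked whether a cusp of $X_0(N)$ can be a Weierstrass point when $N$ is squarefree. By a theorem of Ogg, this does not happen if $N=pM$ with $p$ prime and $X_0(M)$ of genus zero. We obtain partial results in positive genus. We prove that no cusp of $X_0(11p)$ is a Weierstrass point when $p\not\equiv1\pmod5$, and we reduce the gap sequence to two possibilities for the other primes $p\neq 11$. We also give a criterion for general squarefree $M$ in terms of a form of weight one.
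\end{abstract}

\maketitle

\section{Introduction}

Let $g(N)$ be the genus of $X_0(N)$, and let $S_2(N)$ be the space of cusp forms of weight $2$ on $\Gamma_0(N)$ with rational Fourier coefficients. For a nonzero series $F$ in $q=e^{2\pi i\tau}$, let $\ord F$ be the least exponent which occurs in $F$. The set of Weierstrass gaps at the cusp $\infty$ is
\[
\mathcal G(N):=\{\ord F \;:\; 0\neq F\in S_2(N)\}.
\]
It has $g(N)$ elements, and $\infty$ is a Weierstrass point if $\mathcal G(N)\neq\{1,\dots,g(N)\}$. When $N$ is squarefree, the Atkin--Lehner involutions permute the cusps transitively, so all cusps have the same gaps.

Lehner and Newman \cite{LN} and Atkin \cite{Atkin} showed that $\infty$ is a Weierstrass point for many levels with a square factor. Atkin asked whether there is a squarefree example, and he later showed that there is none of prime level. Ogg \cite{Ogg} generalized this by reducing the curve modulo a prime $p$ which exactly divides the level. He proved that if $p\nmid M$, then
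\begin{equation}\label{eq:ogg}
\{1,\dots,g(pM)-2g(M)\}\subseteq\mathcal G(pM).
\end{equation}
This decides the question for $N=pM$ when $g(M)=0$, which for squarefree $M$ means that
\[
M\in\{1,2,3,5,6,7,10,13\}.
\]
Ahlgren, Masri and Rouse \cite{AMR} recovered the genus zero case from bounds for the order of vanishing of modular forms. They also gave a necessary condition for $\infty$ to be a Weierstrass point of $X_0(pM)$.

When $g(M)>0$, the inclusion \eqref{eq:ogg} leaves $2g(M)$ gaps undetermined. We do not settle Atkin's question. Our aim is the more limited one of locating the missing gaps for the first level of positive genus, namely $M=11$. For primes $p\ne11$, the group $\Gamma_0(11p)$ has index $12(p+1)$, four cusps and no elliptic points, so that
\begin{equation}\label{eq:genus11}
g(11p)=p.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p$ be a prime with $p\not\equiv1\pmod5$. Then no cusp of $X_0(11p)$ is a Weierstrass point.
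\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Equivalently, $S_2(11p)$ has a basis of the form $q^i+O(q^{p+1})$ with $1\leq i\leq p$.
\item If $p\geq17$, then both $X_0(11)$ and $X_0(p)$ have positive genus. The genus zero case of \eqref{eq:ogg} therefore applies at neither prime dividing the level.
\end{enumerate}
\end{remarks}

\begin{example}
The space $S_2(11)$ is spanned by
\begin{equation}\label{eq:f}
f:=\eta(\tau)^2\eta(11\tau)^2=q-2q^2-q^3+\cdots.
\end{equation}
The forms $f(\tau)$ and $f(2\tau)$ show that $\mathcal G(22)=\{1,2\}$. If $F=q+q^2-q^3+\cdots$ is the newform of level $33$, then $f$, $F-f$ and $f(3\tau)$ show that $\mathcal G(33)=\{1,2,3\}$. These are the cases $p=2$ and $p=3$ of the theorem.
\end{example}

For the remaining primes we determine all but one of the gaps.

\begin{theorem}\label{thm:rest}
Let $p\neq11$ be a prime with $p\equiv1\pmod5$. Then $\mathcal G(11p)$ is either
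\[
\{1,\dots,p\}\qquad\text{or}\qquad\{1,\dots,p-2,\,p,\,p+1\}.
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item We are not able to exclude the second possibility.
\item The two theorems show that, for every prime $p\neq11$, a form in $S_2(11p)$ is determined by its first $p+1$ coefficients. The valence formula gives $2p+2$ in place of $p+1$.
\end{enumerate}
\end{remarks}

For other levels $M$ the method reduces the problem to a determinant whose size does not depend on $p$. For squarefree $M$, define
\begin{equation}\label{eq:psi}
\psi_M:=\prod_{d\mid M}\eta(d\tau)^{2\mu(M/d)d/\varphi(M)}=q^{\sigma(M)/12}(1+\cdots),
\end{equation}
where $\mu$, $\varphi$ and $\sigma$ are the M\"obius, Euler and divisor sum functions. This is an eta product of weight one with rational exponents. We write $\CT$ for the constant term of a series in $q$.

\begin{theorem}\label{thm:criterion}
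Let $M$ be squarefree with $h:=g(M)\geq1$, and let $p\equiv1\pmod{12\varphi(M)}$ be prime. Let $f_1,\dots,f_h$ be a basis for the forms in $S_2(M)$ with integer coefficients. Let $x_1,\dots,x_h$ be a basis for the functions on $X_0(M)_{\F_p}$ which are regular away from $\infty$ and have a pole of order at most $2h-1$ there. If
\[
\det\Big(\CT\big(f_i(p\tau)\,\psi_M^{1-p}\,x_j\big)\Big)_{1\leq i,j\leq h}\neq0\quad\text{in }\F_p,
\]
then no cusp of $X_0(pM)$ is a Weierstrass point.
\end{theorem}

\begin{example}
For $M=14$ and $M=15$ we have $h=1$, $x_1=1$, and
\[
\psi_{14}=q^2-\tfrac13q^3+\tfrac29q^4+\cdots,\qquad
\psi_{15}=q^2-\tfrac14q^3-\tfrac{11}{32}q^4+\cdots.
\]
Take $f_1$ to be the newform, so that $f_1/\psi_M=q^{-1}+\cdots$. Since $\psi_M^p\equiv\psi_M(p\tau)\pmod p$, the determinant is the reduction of the coefficient of $q^p$ in $\psi_M$. So for $p$ as in the theorem, $\infty$ can be a Weierstrass point of $X_0(pM)$ only if $p$ divides this coefficient.
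\end{example}

The proofs begin with Ogg's reduction argument, which turns a function on $X_0(pM)$ with a single pole into a function on $X_0(M)_{\F_p}$ which vanishes at the supersingular points. We add two constraints. The first comes from pairing the original function with the old forms $F(p\tau)$. The second comes from the congruence $E_{p-1}\equiv1\pmod p$, which places the class of the supersingular divisor in the subgroup generated by the cusps. Section~\ref{sec:background} collects the facts which we need. In Section~\ref{sec:criterion} we establish the first constraint and deduce Theorem~\ref{thm:criterion}. Theorems~\ref{thm:main} and~\ref{thm:rest} are proved in Section~\ref{sec:eleven}.

\section{Background}\label{sec:background}

For $n\geq0$, let $L_N(n)$ be the space of functions on $X_0(N)_\Q$ which are regular away from $\infty$ and have a pole of order at most $n$ there. The holomorphic differentials on $X_0(N)$ are the $F\,dq/q$ with $F\in S_2(N)$. The Riemann--Roch theorem therefore gives
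\begin{equation}\label{eq:RR}
\dim L_N(n)=n+1-\#\{m\in\mathcal G(N):m\leq n\}.
\end{equation}

Let $p\geq5$ be a prime with $p\nmid M$. By Deligne and Rapoport \cite[VI.6.9]{DR}, the curve $X_0(pM)$ has a flat proper model $\cX$ over $\Z_{(p)}$ with the following properties. The special fiber is reduced. It is the union of two copies $C$ and $C'$ of the smooth curve $X_0(M)_{\F_p}$, which cross transversally at the supersingular points. The cusp $\infty$ extends to a section in the smooth locus of $\cX$, and $q$ is a formal parameter along this section. We label the components so that the section meets $C$.

Let $\Sigma$ be the reduced divisor of supersingular points on $C$. Comparing the arithmetic genera of the two fibers gives
\begin{equation}\label{eq:genus}
g(pM)=2g(M)+\deg\Sigma-1.
\end{equation}

The Eisenstein series $E_{p-1}$ reduces modulo $p$ to the Hasse invariant, whose $q$-expansion at each cusp is $1$. By a theorem of Igusa, the Hasse invariant has simple zeros at the supersingular points of the moduli stack and no other zeros (see \cite[\S2]{Katz} and \cite[\S12.4]{KM}). Consequently
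\begin{equation}\label{eq:hasse}
\dv E_{p-1}=\Sigma\quad\text{on }C,
\end{equation}
provided that every supersingular point of $C$ has automorphism group $\{\pm1\}$. This holds in the two cases which we need.
\begin{itemize}
\item If $p\equiv1\pmod{12}$, then the curves with $j=0$ and $j=1728$ are ordinary.
\item If $M=11$, then an automorphism of order $3$ or $4$ preserves no subgroup of order $11$, because $X^2+X+1$ and $X^2+1$ are irreducible modulo $11$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

We keep the notation of the last section. For $n\geq0$ define
\begin{align*}
V(n)&:=H^0\big(C,\cO(n\infty-\Sigma)\big),\\
V_0(n)&:=\big\{v\in V(n):\CT\big(F(p\tau)\,v\big)=0\text{ for all }F\in S_2(M)\cap\Z[\![q]\!]\big\}.
\end{align*}
All three theorems depend on the next lemma. With $V(n)$ in place of $V_0(n)$, it is Ogg's argument for \eqref{eq:ogg}.

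\begin{lemma}\label{lem:key}
For every $n\geq0$ we have
\[
\dim_\Q L_{pM}(n)\leq1+\dim_{\F_p}V_0(n).
\]
\end{lemma}

\begin{proof}
The module $\Lambda:=H^0(\cX,\cO(n\infty))$ is a $\Z_{(p)}$-lattice in $L_{pM}(n)$. Since $\cX$ is flat, reduction gives an injection
\[
\Lambda/p\Lambda\hookrightarrow H^0\big(C\cup C',\cO(n\infty)\big).
\]
The section $\infty$ does not meet $C'$, so each element of $\Lambda/p\Lambda$ is constant on $C'$. As $1\in\Lambda$, the elements which vanish on $C'$ form a subspace $\Lambda_0$ of codimension one.

The special fiber is reduced, so restriction to $C$ is injective on $\Lambda_0$. The restriction $v$ of an element of $\Lambda_0$ vanishes on $C\cap C'=\Sigma$, and hence lies in $V(n)$.

It remains to see that $v\in V_0(n)$. Choose $u\in\Lambda$ whose reduction restricts to $v$, and let $F\in S_2(M)\cap\Z[\![q]\!]$. Since $F(p\tau)\in S_2(pM)$, the differential $u\,F(p\tau)\,dq/q$ on $X_0(pM)$ has no pole other than $\infty$. Its residue there is $\CT(F(p\tau)u)$, which must therefore be zero. Reducing modulo $p$ gives $\CT(F(p\tau)v)=0$.
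\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The hypothesis gives $p-1>\varphi(M)$, so $p$ divides neither $M$ nor $\varphi(M)$. In particular $\psi_M$ has $p$-integral coefficients. Put $e:=(p-1)/(12\varphi(M))$. Then
\[
\psi_M^{p-1}=\prod_{d\mid M}\Delta(d\tau)^{e\mu(M/d)d}.
\]
This has weight $p-1$ on $\Gamma_0(M)$, because $\sum_{d\mid M}\mu(M/d)d=\varphi(M)$. Its reduction to $C$ has no zeros or poles away from the cusps.

For $c\mid M$, the order of $\Delta(d\tau)$ at the cusp $1/c$ is $M\gcd(c,d)^2/(cd)$. So the order of $\psi_M^{p-1}$ at that cusp is
\[
\frac{eM}{c}\sum_{d\mid M}\mu(M/d)\gcd(c,d)^2
=\frac{eM}{c}\prod_{\substack{\ell\mid M\\ \ell\text{ prime}}}\big(\gcd(c,\ell)^2-1\big).
\]
This is zero unless $c=M$, which corresponds to the cusp $\infty$. By \eqref{eq:hasse}, the function $E_{p-1}/\psi_M^{p-1}$ on $C$ therefore has divisor $\Sigma-(\deg\Sigma)\infty$. Its $q$-expansion is the reduction of $\psi_M^{1-p}$.

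Write $g:=g(pM)$. By \eqref{eq:genus} we have $g-\deg\Sigma=2h-1$, so the functions $x_jE_{p-1}/\psi_M^{p-1}$ form a basis of $V(g)$. The nonvanishing of the determinant now says that $V_0(g)=0$. Lemma~\ref{lem:key} gives $\dim L_{pM}(g)=1$, and \eqref{eq:RR} shows that $\mathcal G(pM)=\{1,\dots,g\}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:rest}}\label{sec:eleven}

The primes $2$ and $3$ were treated in the Introduction, so let $M=11$ and let $p\geq5$ with $p\neq11$. The curve $C$ has genus one and two cusps, which we denote by $\mathbf 0$ and $\infty$. From \eqref{eq:genus11} and \eqref{eq:genus} we obtain
\begin{equation}\label{eq:degree}
\deg\Sigma=p-1.
\end{equation}
With $f$ as in \eqref{eq:f} we have $f(p\tau)=q^p+O(q^{2p})$. So for $n<2p$, the condition which defines $V_0(n)$ involves a single coefficient:
\begin{equation}\label{eq:V0}
V_0(n)=\{v\in V(n):\text{the coefficient of $q^{-p}$ in $v$ is zero}\}.
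\end{equation}

We will use the form $f$ together with the modular function
\[
t:=\Big(\frac{\eta(11\tau)}{\eta(\tau)}\Big)^{12}
\]
on $X_0(11)$. The identities $f^{12}=\Delta(\tau)\Delta(11\tau)$ and $t^2=\Delta(11\tau)/\Delta(\tau)$ show that on $C$ we have
\begin{equation}\label{eq:divisors}
\dv f=\mathbf 0+\infty,\qquad \dv t=5(\infty-\mathbf 0).
\end{equation}
Distinct points on a curve of genus one are not linearly equivalent. Hence the class of $\infty-\mathbf 0$ on $C$ has order exactly $5$.

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:V0} we have $V_0(p)=V(p-1)$. Suppose that this space is nonzero. The divisor $(p-1)\infty-\Sigma$ has degree zero by \eqref{eq:degree}, so it must be principal. On the other hand, \eqref{eq:hasse} and \eqref{eq:divisors} give
\[
\dv\big(E_{p-1}/f^{(p-1)/2}\big)=\Sigma-\tfrac{p-1}2(\mathbf 0+\infty).
\]
Adding the two principal divisors shows that $\frac{p-1}2(\infty-\mathbf 0)$ is principal. This forces $p\equiv1\pmod5$, contrary to the hypothesis.

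Thus $V_0(p)=0$. Lemma~\ref{lem:key} gives $\dim L_{11p}(p)=1$, and \eqref{eq:RR} together with \eqref{eq:genus11} shows that $\mathcal G(11p)=\{1,\dots,p\}$. \qed

\subsection{Proof of Theorem~\ref{thm:rest}}

Here $p\equiv1\pmod{10}$. By \eqref{eq:divisors}, the form
\[
f^5t=\frac{\eta(11\tau)^{22}}{\eta(\tau)^2}=q^{10}(1+2q+\cdots)
\]
of weight $10$ has divisor $10\infty$. So the function
\[
v:=E_{p-1}\big/(f^5t)^{(p-1)/10}
\]
on $C$ has divisor $\Sigma-(p-1)\infty$. Its expansion over $\F_p$ is
\begin{equation}\label{eq:v}
v=q^{1-p}\big(1-\tfrac{p-1}5q+\cdots\big)=q^{1-p}\big(1+\tfrac15q+\cdots\big).
\end{equation}

Let $x=q^{-2}+aq^{-1}+\cdots$ be a function on $C$ whose only pole is a double pole at $\infty$. The differential $xf\,dq/q$ has residue $a-2$ at $\infty$ and no other pole, so $a=2$. The space $V(p+1)$ has basis $v,\ vx$, and \eqref{eq:v} gives
\[
vx=q^{-p-1}+\tfrac{11}5\,q^{-p}+\cdots.
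\]
Since $p\neq11$, it follows from \eqref{eq:V0} that $V_0(p+1)$ is spanned by $v$. Lemma~\ref{lem:key} then gives $\dim L_{11p}(p+1)\leq2$. By \eqref{eq:RR}, all $p$ elements of $\mathcal G(11p)$ are at most $p+1$.

Finally, $V(p-2)=0$ by \eqref{eq:degree}, so Lemma~\ref{lem:key} and \eqref{eq:RR} show that $1,\dots,p-2$ are gaps. The integer $p=\ord f(p\tau)$ is also a gap. The one remaining gap is therefore $p-1$ or $p+1$. \qed

\end{document}
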